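\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{An Elementary Proof of Strong Log-Concavity for\\ Support Enumerators of Minkowski Sums of Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
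Thawinrak proved that the lattice points of a Minkowski sum of $m$ coordinate simplices in $\R^n$, counted by their number of positive coordinates, give a strongly log-concave sequence of order $\min(m,n)$. We give a short proof of this theorem that assumes only Hall's theorem and the spectral theorem for symmetric matrices.

The new step is an inclusion--exclusion recurrence shared by lattice points and matchable vertex sets. It reduces the comparison of the two to nested simplices, where taking partial sums is a bijection. This removes the mixed subdivisions and root polytopes behind the earlier proof. A known eigenvalue argument, given here in full, takes the place of the theory of Lorentzian polynomials.
\end{abstract}

\noindent\textbf{Keywords:} polymatroid, support enumerator, log-concavity, perfect matching, inclusion--exclusion

\section{Introduction}

Many counting sequences are log-concave for reasons that are hard to see from their definitions, and the known proofs often pass through a substantial geometric theory. It is then natural to ask how much of that theory is needed. We consider this question for the following polynomials, which originate in work of Dai, Hou, Liu, Thawinrak, and Wang~\cite{DHLTW}.

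\begin{definition}
The \emph{support} of $\bx\in\Z^n_{\ge0}$ is $\supp(\bx):=\{i: x_i>0\}$. The \emph{support enumerator} of a polytope $P\subset\R^n_{\ge0}$ is $\sum_{\bx\in P\cap\Z^n}t^{|\supp(\bx)|}$.
\end{definition}

For the independence polytope of a matroid, the coefficients count independent sets by size. Their strong (or ultra) log-concavity is Mason's conjecture, proved in~\cite{ALOV,BH}. Thawinrak~\cite{T} conjectured the same inequalities for all integral polymatroids and proved a sharper form of them for Minkowski sums of simplices.

To state his result, write $[n]:=\{1,\dots,n\}$ and let $\be_1,\dots,\be_n$ be the standard basis of $\R^n$. Let $G$ be a bipartite graph with left vertices $\ell_1,\dots,\ell_m$ and right vertices $r_1,\dots,r_n$. Let $I_j\subseteq[n]$, which may be empty, index the neighbors of $\ell_j$. Put
\[
\Delta^0_I:=\conv(\{\mathbf 0\}\cup\{\be_i:i\in I\}),\qquad P_G:=\Delta^0_{I_1}+\cdots+\Delta^0_{I_m},
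\]
and let $F_G(t)=\sum_k c_kt^k$ be the support enumerator of $P_G$.

\begin{theorem}[Strong log-concavity {\cite[Theorem 1]{T}}]\label{thm:main}
Let $d:=\min(m,n)$. Then $c_k=0$ for $k>d$, and
\begin{equation}\label{eq:main}
\left(\frac{c_k}{\binom dk}\right)^2\ \ge\ \frac{c_{k-1}}{\binom d{k-1}}\cdot\frac{c_{k+1}}{\binom d{k+1}}\qquad(1\le k\le d-1).
\end{equation}
Moreover, $c_0,\dots,c_n$ is log-concave and unimodal.
\end{theorem}

The proof in~\cite{T} draws on three outside results. The first is Oh's bijection between lattice points and bases of a transversal matroid~\cite[Proposition 4.5]{Oh}, which rests on Postnikov's theory of fine mixed subdivisions~\cite{Post}. The second is the invariance of $F_G$ under exchanging the two sides of $G$, proved in~\cite{DHLTW} through root polytopes. The third is the theory of Lorentzian polynomials~\cite{BH}. One can bypass the second by combining Oh's bijection with a theorem of R\"ohrle and Ulirsch~\cite[Theorem A]{RU}, but that route still depends on mixed subdivisions and Lorentzian polynomials. Hou and Thawinrak~\cite{HT} have since proved the conjecture for all integral polymatroids, by a longer argument using finite differences and Lorentzian polynomials. Their inequalities have order $n$, so the duality is needed again to reach~\eqref{eq:main} when $m<n$.

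Our proof uses none of these results. Let $\mathcal M_G$ be the set of pairs $(A,B)$, with $A\subseteq[m]$ and $B\subseteq[n]$, such that $G$ has a perfect matching between $\{\ell_j:j\in A\}$ and $\{r_i:i\in B\}$.

\begin{theorem}[Counting by support]\label{thm:count}
For each $B\subseteq[n]$, the number of lattice points of $P_G$ with support $B$ equals the number of sets $A$ with $(A,B)\in\mathcal M_G$.
\end{theorem}

This statement is a form of Oh's theorem; see also \cite[Proposition 3.4]{OT}, \cite[Section 4.1]{T}, and \cite[Proposition 2]{Zhong}. Summing over $B$ gives the matching description of $F_G$ in \cite[Theorem 2]{T}, and hence the duality. Our contribution is the proof in Section~\ref{sec:count}: both numbers obey the same recurrence when two neighborhoods are enlarged to their union. The recurrence was suggested by the quadratic relations in the simplicial presentation of the $K$-ring of a matroid~\cite{LLPP}. Its initial case is the familiar encoding by partial sums of the lattice points of the Stanley--Pitman polytope~\cite{SP}.

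In Section~\ref{sec:lc} we deduce Theorem~\ref{thm:main} from an inequality for bases of a vector configuration. That inequality is due to Stanley~\cite{Stanley} for regular matroids and follows from~\cite{BH} in general (see~\cite{Yan}); its application to minors is due to R\"ohrle and Ulirsch~\cite{RU}. We prove it directly by the Bochner method of Shenfeld and van Handel~\cite{SvH}. Closely related inductions appear in~\cite{ALOV,BH,CP}, and we claim no new idea in that section.

\section{Preliminaries}

\subsection{Minkowski sums of simplices}

For $S\subseteq[n]$ and $A\subseteq[m]$, we write $\bx(S):=\sum_{i\in S}x_i$, $\be_S:=\sum_{i\in S}\be_i$, and
\[
N_G(S):=\{j\in[m]:I_j\cap S\ne\emptyset\},\qquad L_G(A):=\Z^n\cap\sum_{j\in A}\Delta^0_{I_j}.
\]
Thus $L_G([m])$ is the set of lattice points of $P_G$, and $L_G(\emptyset)=\{\mathbf 0\}$.

Hall's theorem~\cite{Hall} says that a finite family of finite sets has a system of distinct representatives if and only if every subfamily has at most as many members as its union has elements. It gives two standard descriptions of $L_G(A)$.

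\begin{lemma}\label{lem:hall}
For $A\subseteq[m]$ and $\bx\in\Z^n_{\ge0}$, the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item $\bx\in L_G(A)$.
\item $\bx(S)\le|N_G(S)\cap A|$ for all $S\subseteq[n]$.
\item $\bx=\sum_{j\in A}\bp_j$, where each $\bp_j$ is a vertex of $\Delta^0_{I_j}$.
\end{enumerate}
In particular, $(A,B)\in\mathcal M_G$ if and only if $|A|=|B|$ and $\be_B\in L_G(A)$.
\end{lemma}

\begin{proof}
A point of $\Delta^0_{I_j}$ contributes at most $1$ to $\bx(S)$, and contributes $0$ if $j\notin N_G(S)$. So (1) implies (2). Given (2), take $x_i$ copies of the set $N_G(\{i\})\cap A$ for each $i$. A subfamily involving exactly the indices in $S$ has at most $\bx(S)$ members and has union $N_G(S)\cap A$, so distinct representatives exist. Set $\bp_j=\be_i$ if $j$ represents a copy of the $i$th set, and $\bp_j=\mathbf 0$ if $j$ is unused. This gives (3), which clearly implies (1). Finally, a decomposition of $\be_B$ as in (3) is the same thing as a matching of $B$ into $A$.
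\end{proof}

\subsection{Quadratic forms}

\begin{lemma}\label{lem:reverse}
Let $Q$ be a symmetric bilinear form on a finite-dimensional real vector space, with $Q(z,z)\le0$ for all $z$ in some hyperplane through the origin. If $Q(y,y)>0$, then $Q(x,y)^2\ge Q(x,x)Q(y,y)$ for all $x$.
\end{lemma}

\begin{proof}
Otherwise the Gram matrix of $x,y$ is positive definite, so $x$ and $y$ span a plane on which $Q$ is positive definite. This plane contains a nonzero vector of the hyperplane, a contradiction.
\end{proof}

\section{Enumerating supports}\label{sec:count}

Fix $B\subseteq[n]$. By Lemma~\ref{lem:hall}, the two numbers in Theorem~\ref{thm:count} are
\begin{align*}
f(G)&:=|\{\bx\in L_G([m]):\supp(\bx)=B\}|,\\
g(G)&:=|\{A\subseteq[m]:|A|=|B|\text{ and }\be_B\in L_G(A)\}|.
\end{align*}
Neither depends on the order of the left vertices. We state two lemmas, derive the theorem from them, and then prove them.

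\begin{lemma}\label{lem:union}
Let $m\ge2$ and $K:=I_1\cup I_2$. Form $G_1$, $G_2$, and $G_{12}$ from $G$ by replacing $I_1$, $I_2$, and both of them, respectively, with $K$. Then for every $A\subseteq[m]$,
\[
L_{G_1}(A)\cap L_{G_2}(A)=L_G(A)\qquad\text{and}\qquad L_{G_1}(A)\cup L_{G_2}(A)=L_{G_{12}}(A).
\]
\end{lemma}

\begin{lemma}\label{lem:nested}
If $I_1\supseteq I_2\supseteq\cdots\supseteq I_m$, then $f(G)=g(G)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $m$ and $n$, and induct on the number of edges missing from the complete bipartite graph. If the sets $I_j$ form a chain under inclusion, as they do when no edge is missing, then Lemma~\ref{lem:nested} applies after reordering.

Otherwise we may assume that $I_1$ and $I_2$ are incomparable, so that each of $G_1,G_2,G_{12}$ has more edges than $G$. By Lemma~\ref{lem:union}, the indicator function of $L_G(A)$ is the sum of those of $L_{G_1}(A)$ and $L_{G_2}(A)$ minus that of $L_{G_{12}}(A)$. Summing this identity over all $\bx$ with support $B$, for $A=[m]$, gives
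\[
f(G)=f(G_1)+f(G_2)-f(G_{12}).
\]
Summing it over all $A$ of size $|B|$, for $\bx=\be_B$, gives
\[
g(G)=g(G_1)+g(G_2)-g(G_{12}).
\]
The right-hand sides agree by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
Enlarging a neighborhood enlarges its simplex, so $L_{G_1}(A)$ and $L_{G_2}(A)$ both lie between $L_G(A)$ and $L_{G_{12}}(A)$. Two inclusions remain.

For the intersection, we use Lemma~\ref{lem:hall}(2). If $S$ meets $I_1$ or misses $K$, then $N_G(S)=N_{G_1}(S)$. Otherwise $S$ meets $I_2$, and $N_G(S)=N_{G_2}(S)$. Thus each inequality for $G$ is also an inequality for $G_1$ or for $G_2$, and so $L_{G_1}(A)\cap L_{G_2}(A)\subseteq L_G(A)$.

For the union, let $\bx\in L_{G_{12}}(A)$. If $2\notin A$ then $\bx\in L_{G_1}(A)$, and if $1\notin A$ then $\bx\in L_{G_2}(A)$. If $1,2\in A$, write $\bx=\sum_{j\in A}\bp_j$ as in Lemma~\ref{lem:hall}(3), so that $\bp_1$ and $\bp_2$ are vertices of $\Delta^0_K$. Either $\bp_2\in\Delta^0_{I_2}$, in which case $\bx\in L_{G_1}(A)$, or $\bp_2\in\Delta^0_{I_1}$, in which case exchanging $\bp_1$ and $\bp_2$ shows that $\bx\in L_{G_2}(A)$.
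\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
The neighbors of each right vertex form an initial segment of $[m]$. List $B$ as $b_1,\dots,b_k$ so that $N_G(\{b_h\})=[m_h]$ with $m_1\le\cdots\le m_k$, where $[0]=\emptyset$. The map
\[
\bx\longmapsto A=\{s_1<\cdots<s_k\},\qquad s_h:=x_{b_1}+\cdots+x_{b_h},
\]
is a bijection from the vectors in $\Z^n_{\ge0}$ with support $B$ to the $k$-element sets of positive integers. We check that $\bx\in P_G$ and $(A,B)\in\mathcal M_G$ are both equivalent to
\begin{equation}\label{eq:ballot}
s_h\le m_h\qquad(1\le h\le k).
\end{equation}

In Lemma~\ref{lem:hall}(2) it suffices to test nonempty $S\subseteq B$. If the last listed element of $S$ is $b_h$, then $|N_G(S)|=m_h$ and $\bx(S)\le s_h$, with equality for $S=\{b_1,\dots,b_h\}$. Hence $\bx\in P_G$ is equivalent to~\eqref{eq:ballot}.

If~\eqref{eq:ballot} holds, then $A\subseteq[m]$ and we can match $\ell_{s_h}$ with $r_{b_h}$ for every $h$. Conversely, a perfect matching pairs $b_1,\dots,b_h$ with $h$ distinct elements of $A\cap[m_h]$, which forces $s_h\le m_h$.
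\end{proof}

\begin{example}
Let $n=3$, $I_1=\{1,2\}$, and $I_2=\{2,3\}$. The graphs $G_1,G_2,G_{12}$ all have nested neighborhoods, with $F_{G_1}=F_{G_2}=1+5t+3t^2$ and $F_{G_{12}}=1+6t+3t^2$. The recurrence gives $F_G=1+4t+3t^2$. Indeed, the nonzero lattice points of $P_G$ are $\be_1,\be_2,\be_3,2\be_2$ and the three points $\be_i+\be_j$ with $i<j$.
\end{example}

\section{Strong log-concavity}\label{sec:lc}

Let $(v_a)_{a\in\Omega}$ be a finite family of vectors in a real vector space $W$ of dimension $d\ge2$. For $u_1,\dots,u_d\in\R^\Omega$, define the symmetric multilinear form
\[
V(u_1,\dots,u_d):=\sum u_1(a_1)\cdots u_d(a_d),
\]
where the sum runs over all $(a_1,\dots,a_d)\in\Omega^d$ such that $v_{a_1},\dots,v_{a_d}$ is a basis of $W$.

\begin{proposition}\label{prop:af}
If $x,y,u_3,\dots,u_d\in\R^\Omega$ and $y,u_3,\dots,u_d$ are entrywise nonnegative, then
\[
V(x,y,u_3,\dots,u_d)^2\ge V(x,x,u_3,\dots,u_d)\,V(y,y,u_3,\dots,u_d).
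\]
\end{proposition}

Before proving the proposition, we combine it with Theorem~\ref{thm:count}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Following Edmonds~\cite{Edmonds}, let $X$ be an $n\times m$ real matrix whose entries $X_{ij}$ with $i\in I_j$ are algebraically independent over $\mathbb Q$, and whose other entries vanish. Distinct perfect matchings give distinct monomials in the expansion of a minor. So the minor with rows $B$ and columns $A$ is nonzero exactly when $(A,B)\in\mathcal M_G$. By Theorem~\ref{thm:count}, $c_k$ is the number of nonzero $k\times k$ minors of $X$, the empty minor being $1$. In particular, $c_k=0$ for $k>d$. Transposition preserves these numbers, so we may assume that $X$ has $d$ rows.

Suppose $d\ge2$, since otherwise~\eqref{eq:main} is vacuous. Let the family $(v_a)$ consist of the columns of $X$ and the $d$ standard basis vectors of $\R^d$, and let $\alpha,\beta\in\R^\Omega$ be the indicator vectors of these two groups. A set of $k$ columns together with $d-k$ standard basis vectors is a basis exactly when the minor on those columns and the other $k$ rows is nonzero. Therefore
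\[
V(\underbrace{\alpha,\dots,\alpha}_{k},\underbrace{\beta,\dots,\beta}_{d-k})=k!\,(d-k)!\,c_k=d!\,\frac{c_k}{\binom dk}.
\]
Now~\eqref{eq:main} is Proposition~\ref{prop:af} with $x=\alpha$, $y=\beta$, and with $u_3,\dots,u_d$ consisting of $k-1$ copies of $\alpha$ and $d-k-1$ copies of $\beta$.

Since binomial coefficients are log-concave and $c_k=0$ for $k>d$, the sequence $(c_k)$ is log-concave. Deleting an edge from a matching shows that $c_k>0$ implies $c_{k-1}>0$ for $k\ge1$. So the sequence has no internal zeros, and it is unimodal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:af}]
We induct on $d$. We may assume that the $v_a$ span $W$, as otherwise $V=0$, and we may discard those equal to zero. By continuity, we may also assume that $y,u_3,\dots,u_d$ are strictly positive. Let $Q$ denote both the bilinear form $V(\,\cdot\,,\,\cdot\,,u_3,\dots,u_d)$ and its matrix. Then $Q_{ab}>0$ if $v_a$ and $v_b$ are not parallel, and $Q_{ab}=0$ if they are. In particular, no row of $Q$ is zero and $Q(y,y)>0$. By Lemma~\ref{lem:reverse}, it is enough to find a hyperplane on which $Q(z,z)\le0$.

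If $d=2$, then, with $C$ ranging over the classes of parallel vectors,
\[
Q(z,z)=\Big(\sum_{a\in\Omega}z(a)\Big)^2-\sum_C\Big(\sum_{a\in C}z(a)\Big)^2,
\]
so the hyperplane $\sum_a z(a)=0$ works.

Let $d\ge3$ and $w:=u_3$. For $a\in\Omega$, let $V_a$ be the form attached to the images of $(v_b)_{b\in\Omega}$ in $W/\R v_a$, and put $Q_a:=V_a(\,\cdot\,,\,\cdot\,,u_4,\dots,u_d)$. Grouping ordered bases by their first element gives $V(z_1,\dots,z_d)=\sum_a z_1(a)V_a(z_2,\dots,z_d)$. By the symmetry of $V$, it follows that
\[
Q(z,z)=\sum_a w(a)\,Q_a(z,z)\qquad\text{and}\qquad (Qz)(a)=Q_a(z,w).
\]
The induction hypothesis for $V_a$ therefore reads $Q_a(z,z)\,(Qw)(a)\le(Qz)(a)^2$. Let $D$ be the diagonal matrix with the positive entries $D_{aa}:=(Qw)(a)/w(a)$. Multiplying the last inequality by $D_{aa}^{-1}$ and summing over $a$, we get
\begin{equation}\label{eq:bochner}
z^\top Qz\le(Qz)^\top D^{-1}(Qz).
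\end{equation}
On the other hand, expanding the square verifies the identity
\begin{equation}\label{eq:laplace}
z^\top Dz-z^\top Qz=\frac12\sum_{a,b}Q_{ab}\,w(a)w(b)\left(\frac{z(a)}{w(a)}-\frac{z(b)}{w(b)}\right)^2.
\end{equation}

By the spectral theorem for $D^{-1/2}QD^{-1/2}$, the space $\R^\Omega$ has a basis that is orthonormal with respect to $D$ and whose members $z$ each satisfy $Qz=\lambda Dz$ for some real $\lambda$. The form $Q$ is diagonal in this basis, with $Q(z,z)=\lambda$. Consider a basis vector with $\lambda>0$. Inequality~\eqref{eq:bochner} says that $\lambda\le\lambda^2$, so $\lambda\ge1$. The left side of~\eqref{eq:laplace} is then $1-\lambda\le0$, so every term on the right vanishes. Thus $z(a)/w(a)=z(b)/w(b)$ whenever $v_a$ and $v_b$ are not parallel. The same holds when they are parallel, because some $v_c$ is then parallel to neither. Hence $z$ is a multiple of $w$.

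It follows that at most one basis vector has $\lambda>0$. Omitting a suitable basis vector leaves a set spanning the required hyperplane.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant. Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids. \emph{Proc. Amer. Math. Soc.}, 152, 2024.

\bibitem{BH} P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Ann. of Math.}, 192:821--891, 2020.

\bibitem{CP} S.~H. Chan and I.~Pak. Introduction to the combinatorial atlas. arXiv:2203.01533, 2022.

\bibitem{DHLTW} Z.~Dai, Q.~Hou, Z.~Liu, W.~Thawinrak, and H.~Wang. Counting lattice points in Minkowski sums of cross polytopes. arXiv:2608.16037, 2026.

\bibitem{Edmonds} J.~Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards}, 71B:241--245, 1967.

\bibitem{Hall} P.~Hall. On representatives of subsets. \emph{J. London Math. Soc.}, 10:26--30, 1935.

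\bibitem{HT} Q.~Hou and W.~Thawinrak. Extending Mason's conjecture to polymatroids. arXiv:2612.33039, 2026.

\bibitem{LLPP} M.~Larson, S.~Li, S.~Payne, and N.~Proudfoot. $K$-rings of wonderful varieties and matroids. \emph{Adv. Math.}, 441, 2024.

\bibitem{Oh} S.~Oh. Generalized permutohedra, $h$-vectors of cotransversal matroids and pure O-sequences. \emph{Electron. J. Combin.}, 20(3), 2013. Numbering as in arXiv:1005.5586.

\bibitem{OT} H.~Ohsugi and A.~Tsuchiya. Reflexive polytopes arising from bipartite graphs with $\gamma$-positivity associated to interior polynomials. \emph{Selecta Math.}, 26, 2020.

\bibitem{Post} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.}, 2009(6):1026--1106, 2009.

\bibitem{RU} F.~R\"ohrle and M.~Ulirsch. Logarithmic concavity of bimatroids. arXiv:2402.15317, 2024.

\bibitem{SvH} Y.~Shenfeld and R.~van Handel. Mixed volumes and the Bochner method. \emph{Proc. Amer. Math. Soc.}, 147, 2019.

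\bibitem{Stanley} R.~P. Stanley. Two combinatorial applications of the Aleksandrov--Fenchel inequalities. \emph{J. Combin. Theory Ser. A}, 31:56--65, 1981.

\bibitem{SP} R.~P. Stanley and J.~Pitman. A polytope related to empirical distributions, plane trees, parking functions, and the associahedron. \emph{Discrete Comput. Geom.}, 27:603--634, 2002.

\bibitem{T} W.~Thawinrak. On support enumerators of polymatroids. arXiv:2611.35499, 2026.

\bibitem{Yan} A.~Yan. Log-concavity in combinatorics. arXiv:2404.10284, 2024.

\bibitem{Zhong} Y.~Zhong. Gamma-positivity of support enumerators of preorders. arXiv:2611.16858, 2026.

\end{thebibliography}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system (Claude).

\end{document}
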